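# Maximum spherical three-distance sets in almost all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set is an $s$-distance set if its points determine exactly $s$ distances. Glazyrin and Yu found the maximum size of a spherical two-distance set in almost all dimensions. They conjectured that, for each $s$, the maximum in $\mathbb R^n$ is $\binom{n+1}{s}$ for almost all $n$. We prove this conjecture for $s=3$, with a power-saving bound on the number of exceptional dimensions. We also show that in the remaining dimensions the extremal set is unique.

## 1. Introduction

Denote by $g_s(n)$ the maximum size of an $s$-distance set on a sphere in $\mathbb R^n$. The $0$–$1$ vectors of length $n+1$ and weight $s$ show that $g_s(n)\ge\binom{n+1}{s}$ for large $n$. We call any similar copy of this configuration a *Johnson set*. In the other direction, Delsarte, Goethals and Seidel [DGS] proved that $g_s(n)\le\binom{n+s-1}{s}+\binom{n+s-2}{s-1}$.

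Building on work of Musin [Mu], Glazyrin and Yu [GY] proved that $g_2(n)=\binom{n+1}2$ for $n\ge7$, unless $n+3$ is an odd square. They conjectured [GY, Section 7] that Johnson sets are optimal in almost all dimensions for every $s$.

Much less is known for $s=3$. Linear and semidefinite programming give $g_3(8)=120$, $g_3(22)=2025$ and $g_3(23)=2300$ [MN, LY]; see [LY] for $n\le4$. For binary codes, the three-distance problem was recently solved by Djaljapayan, Huang and Yu [DHY]. On the sphere, we know of no infinite set of dimensions in which $g_3(n)$ has been determined. Our main result settles the conjecture for $s=3$.

**Theorem 1.** *For all but $O(T^{0.98})$ dimensions $n\le T$,*
$$g_3(n)=\binom{n+1}{3},$$
*and every spherical three-distance set of this size is a Johnson set.*

Some exceptions are necessary. Half of a tight spherical $7$-design is a three-distance set with $\binom{n+2}3$ points. Such designs exist for $n=8,23$, and their existence is open for infinitely many $n=3k^2-4$ (see [LY]). Our first step holds in all large dimensions and shows that any competitor of the Johnson set has distances on the same scale as these designs.

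**Theorem 2.** *Let $\delta>0$ and let $n$ be sufficiently large. A spherical three-distance set in $\mathbb R^n$ with at least $\binom{n+1}3$ points is either a Johnson set, or its distances agree up to a factor $1+n^{-1/2+\delta}$.*

In the second case we show that the cubic polynomial vanishing at the scalar products is very close to one of two explicit families (Theorem 3). Consequently, the ratios of the distances almost determine $n$. An integrality condition leaves few possible ratios, and Theorem 1 follows. The plan resembles the nonexistence proof for tight designs in [BD], but here no design property is available.

Section 2 collects two tools, and Section 3 treats sets with separated distances. Section 4 develops general estimates for almost equilateral sets. Theorems 2, 3 and 1 are proved in Sections 5, 6 and 7, respectively. Section 8 lists open questions.

## 2. Three-distance sets

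From now on $X$ lies on a sphere in $\mathbb R^n$, has $N\ge\binom{n+1}3$ points and has squared distances $d_1<d_2<d_3$. We call $(d_1:d_2:d_3)$ its *pattern*. We let $n\to\infty$, so that $N=n^3/6+O(n^2)$. The Hilbert–Schmidt norm is denoted by $\|\cdot\|_2$, and $O_2(a)$ is an error of Hilbert–Schmidt norm $O(a)$.

### 2.1. Integrality

Let $\Gamma_i$ be the adjacency matrix of $d_i$, and put $k_i=\prod_{j\ne i}d_j/(d_j-d_i)$. Then $k_1+k_2+k_3=1$. The next lemma is Nozaki's extension [No] of the Larman–Rogers–Seidel theorem.

**Lemma 2.1.** *The columns of $\Gamma_i+k_iI$ lie in a common space of dimension at most $\binom{n+2}2$, and the $k_i$ are integers.*

*Proof.* By Lagrange interpolation, the columns are quadratic functions on $X$. Thus $-k_i$ is an eigenvalue of an integer matrix with multiplicity greater than $N/2$. ∎

In particular $k_1\ge2$ and $k_3\ge1$, which gives $d_3\le d_1+d_2\le5d_1$. We will also use the inequality
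$$(\operatorname{tr}Y)^2\le\operatorname{rank}Y\cdot\|Y\|_2^2.\tag{1}$$

### 2.2. Almost commuting matrices

The proof of the next lemma uses the equation of continuous quantum measurement, in the spirit of Eldan's stochastic localization [El].

**Lemma 2.2.** *Let $X_u$ be finitely many symmetric $d\times d$ matrices with $\sum_{u,v}\|[X_u,X_v]\|_2^2\le\epsilon^2d$. There is a random unit vector $g$ with $\mathbb E gg^*=I/d$ and*
$$\mathbb E\sum_u\|X_ug-\langle g,X_ug\rangle g\|^2=O\big(\epsilon\sqrt{\log d}\big).$$

*Proof.* Let $dQ=\sum_uX_uQ\,db_u-\frac12\sum_uX_u^2Q\,dt$ and $Q_0=I$, where the $b_u$ are independent Brownian motions. Then $Q^*Q$ is a martingale, and $\mathbb E\,QYQ^*=e^{-t\mathcal L}Y$ with $\mathcal L=\frac12\sum_u[X_u,[X_u,\cdot]]\succeq0$. Let $p_j,g_j$ be the eigenvalues and eigenvectors of $QQ^*$. Put $y_u=\operatorname{tr}(Q^*X_uQ)/\sum p_j$ and $a_{ij}=\sum_u\langle g_i,(X_u-y_u)g_j\rangle^2$.

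The function $\operatorname{tr}(Y\log Y)-(\operatorname{tr}Y)\log\operatorname{tr}Y$ is nonpositive and homogeneous of degree one, and equals $-d\log d$ at $I$. Along $Y=Q^*Q$ its drift is
$$2\sum_{i,j}a_{ij}p_ip_j\frac{\log p_i-\log p_j}{p_i-p_j}\ge2\sum_{i,j}a_{ij}\min(p_i,p_j).$$
Hence, for any $t_0$, some $t\le t_0$ satisfies $\mathbb E\sum a_{ij}\min(p_i,p_j)\le d\log d/(2t_0)$.

The Araki–Yamagami inequality [AY] gives $\|[X_u,(QQ^*)^{1/2}]\|_2^2\le2\|[X_u,Q]\|_2^2$. Therefore
$$\mathbb E\sum a_{ij}(\sqrt{p_i}-\sqrt{p_j})^2\le4\sum_u\langle X_u,(1-e^{-t\mathcal L})X_u\rangle\le2t_0\epsilon^2d.$$
It follows that $\mathbb E\sum a_{ij}p_j\le d\log d/t_0+4t_0\epsilon^2d$. Take $t_0=\sqrt{\log d}/\epsilon$ and select $g_j$ with weight $p_j/d$. ∎

## 3. Sets with separated distances

**Proposition 3.1.** *If $d_3/d_1$ is bounded away from $1$ and $n$ is large, then $X$ is a Johnson set.*

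Normalize $d_1=1$ and pass to a sequence along which $d_2,d_3$ converge. If $\lim d_2>1$, put $\Gamma=\Gamma_1$ and $k=k_1$. Otherwise put $\Gamma=\Gamma_1+\Gamma_2$ and $k=1-k_3\le0$. In the graph $\Gamma$, adjacent points have squared distance $1+o(1)$. Nonadjacent points have squared distance at least $1+c$, for a fixed $c>0$.

Write $z_P$ for the centroid of $P$, and $\bar d(P,Q)$ for the mean squared distance between $P$ and $Q$. Then
$$|z_P-z_Q|^2=\bar d(P,Q)-\tfrac12\bar d(P,P)-\tfrac12\bar d(Q,Q).\tag{2}$$

**Lemma 3.2.** *On a subset $X_0$ of size $(1-o(1))N$ we have $\Gamma+kI=\sum_C1_C1_C^{\mathsf T}$, where $C$ runs over $o(N)$ subsets of $X_0$.*

*Proof.* **Claws.** A claw of type $j$ consists of a center and $L$ pairwise nonadjacent neighbors that form a regular simplex $P$ with squared edge $d_j$. Fix one claw for each possible center. In this step, $\approx$ allows an error tending to zero as $L,n\to\infty$, and constants are independent of $L$.

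The center is within squared distance $\frac12-\frac c3$ of $z_P$, and a ball of squared radius $\frac12-\frac c4$ contains $O(1)$ points of $X$. So a ball of small fixed radius contains $O(1)$ of the centroids $z_P$.

The squared distances from any $y\in X$ to the points of $P$ have variance $O(1/L)$. Hence, for two claws of type $j$, $\bar d(P,P')$ is close to one of $0,d_1,d_2,d_3$. By (2), $|z_P-z_{P'}|^2$ is close to $0$ or to $d_3-d_j$. Thus there are only $O(1)$ claws of type $j$, unless $j=2$ and $\lim d_2<\lim d_3$.

In that case, suppose $y$ is a leaf of more than $C_1$ claws, where $C_1$ is a large constant. Many of these claws have centroids at mutual squared distance $\approx d_3-d_2$. For the multiset $U$ of their leaves, up to errors $O(1/C_1)$,
$$\bar d(U,U)\approx d_3,\qquad|y-z_U|^2\approx d_2-d_3/2.$$
By (2), all such points $z_U$ nearly coincide. So all such $y$ lie in one ball whose squared radius is below $d_2/2$ by a fixed amount. This ball contains $O(1)$ leaves of each claw. Double counting shows that there are $O(N/L)$ centers, and we delete them. By Ramsey's theorem, neighborhoods now have bounded independence number.

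**Quasi-cliques.** We follow Hoffman's method [Ho]. For a clique $Q$ of large fixed size, put $\bar Q=\{y:\bar d(y,Q)\le1+c/2\}$. For $Y\subset Q$ and any $y$, (2) gives
$$|\bar d(y,Y)-\bar d(y,Q)|=O(|Y|^{-1/2}+|Q|^{-1/2})+o(1).$$
So each $y\in\bar Q$ has $O(1)$ non-neighbors in $Q$, and the same estimate then holds for all $Y\subset\bar Q$. Consequently, points of $\bar Q$ have $O(1)$ non-neighbors in $\bar Q$, and other points have $O(1)$ neighbors in $\bar Q$. In particular, distinct sets $\bar Q$ share $O(1)$ points.

If $|Q|$ is large enough, each point lies in boundedly many sets $\bar Q$, since otherwise we could greedily choose a large independent set of its neighbors. By Ramsey's theorem, these sets contain all but boundedly many of its neighbors.

**Rank.** By pigeonholing, choose $a\in[\log n,\sqrt n]$ so that the sets $\bar Q$ with size in $[a,a^2)$ have total size $o(N)$. Then only $o(N/a)$ of the sets have size at least $a$. The symmetric matrix $\Gamma+kI-\sum_{|\bar Q|\ge a}1_{\bar Q}1_{\bar Q}^{\mathsf T}$ has rank $o(N/a)$ and $O(a)$ nonzero entries in each column. It therefore has $o(N)$ nonzero rows. Delete these, and let $L$ grow slowly. ∎

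*Proof of Proposition 3.1.* **The pattern.** Each point of $X_0$ lies in exactly $k$ sets $C$. If $k\le0$, then $X_0$ is a regular simplex, which is impossible. So $\Gamma=\Gamma_1$, and each $C$ is a regular simplex with at most $n+1$ points. By (1), the average of $|C|$ over incidences $x\in C$ is at least $(1-o(1))kn/3$. Hence $k\le3$.

Put the origin at the centroid of $X_0$, let $p(x)=\sum_{C\ni x}(x-z_C)$, and average over $X_0$. Each point outside $C$ has at most $k$ neighbors in $C$, so (2) gives
$$\mathbb E|p|^2\le\tfrac k2+k(k-1)(1-\tfrac{d_2}2)+o(1),\qquad\mathbb E\langle x,p\rangle=\tfrac k2-o(1),\qquad\mathbb E|x|^2\le\tfrac{d_3}2 .$$
Apply Cauchy–Schwarz and use $k(d_2-1)(d_3-1)=d_2d_3$. In the limit we get $d_3-d_2\ge d_3/k$. Since $d_3\le1+d_2$, we also get $1\ge d_3/k$ and $d_2-1\ge d_3/k$. Adding the three inequalities gives $k\ge3$, so equality holds throughout. Then $k_1=3$ and $k_3=1$ for large $n$, and the pattern is exactly $(1:2:3)$. Moreover, almost every point $x$ lies in three cliques of size $(1-o(1))n$ and satisfies $x=p(x)+o(1)$. Call such points typical.

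**Coordinates.** Rescale the squared distances to $2,4,6$. As in the two-distance problem [B+], the differences generate an even lattice $\mathbb L$. The edges of all the large cliques lie in one irreducible component of its root system, of type $A$ or $D$. They therefore have the form $\pm\mathbf e_i\pm\mathbf e_j$, with at most $n+1$ orthonormal vectors $\mathbf e_i$. The edges of one clique at $x$ share a signed basis vector. So a typical $x$ is within $o(1)$ of a signed triple $\pm\mathbf e_i\pm\mathbf e_j\pm\mathbf e_l$, and each term can be replaced by almost any other index without leaving $X$.

No index occurs with both signs, since two replacements would then produce squared distance at least $8-o(1)$. We may thus take all signs positive. The difference of two adjacent typical points equals the difference of their triples exactly. Almost all triples occur, so almost all of them lie in one connected component. Hence $X$ contains a common translate of $(1-o(1))\binom{n+1}3$ triples.

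Call a regular simplex in $\mathbb R^n$ a *frame* if its edges are roots of $\mathbb L$ and each vertex lies in more than $3n$ triples of vertices whose sum is in $X$. The indices lying in at least $0.9\binom n2$ of the triples above give a frame with $(1-o(1))n$ vertices. Extend it to a maximal frame, with $r=n+1-\ell$ vertices. After translations in $\mathbb R^{n+1}$, its vertices $\mathbf e_1,\dots,\mathbf e_r$ are orthonormal, and $\langle y,\sum\mathbf e_i\rangle=3$ on $X$.

**Counting.** Each $y\in X$ can be written as $a+b$, where $a\in\mathbb Z^r$ is bounded and $\langle b,\mathbf e_i\rangle=(3-\sum a_j)/r$ for all $i$. Comparing $y$ with a triple that avoids the support of $a$ shows that $|y|^2$ is $1+o(1)$ or $3+o(1)$.

A point of the first kind is at squared distance $2$ from all but at most one of the others, so there are $O(n)$ such points. For a point of the second kind, $a_i<0$ would give squared distance at least $8-o(1)$ to some triple containing $i$. So $a$ is a $0$–$1$ vector of weight $j\le3$, and $|b|^2=3-j+o(1)$. For fixed $j$, the vectors $b$ lie in a space of dimension $\ell+1$, and $|y-y'|^2=|a-a'|^2+|b-b'|^2$.

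- For $j=3$ there are at most $\binom r3$ points.
- For $j=2$ the vectors $b$ determine at most two distances. By maximality of the frame, each occurs at most $3n$ times.
- For $j\le1$ the vectors $b$ determine at most three distances, and those occurring more than once determine at most two.

Thus $N\le\binom r3+O(n(\ell+1)^2)$. Since $\ell=o(n)$, this forces $\ell=0$. The squared distance from $y$ to a triple is now an integer minus $(3-\sum a_j)^2/r$. Hence $\sum a_j=3$, and $y=a$ is a triple. ∎

## 4. General estimates for almost equilateral sets

From now on $d_3/d_1\to1$. We write $a\lesssim b$ for $a\le O(b)$.

### 4.1. The polynomial method

Let $\mathbb E$ denote the average over $X$, and normalize $X$ so that $\mathbb Ex=0$ and $\mathbb E|x|^2=1$. Functions act on $L^2(X)$ by multiplication, and kernels act by averaging. The $L^2$ norm and the operator norm are both written $\|\cdot\|$. Indices such as $u,v$ run over an orthonormal basis of $V=\mathbb R^n$, and $x_u=\langle x,u\rangle$.

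Since $X$ is spherical, $\rho=(1-|x|^2)/2$ is a linear function $\langle m,x\rangle$. Put $s=\|\rho\|$, $\Sigma=\mathbb Exx^*$, $G_j(x,y)=\langle x,y\rangle^j$, $G=G_1$ and $S=G_2$. The kernel
$$t(x,y)=1-\tfrac12|x-y|^2=G(x,y)+\rho(x)+\rho(y)$$
takes three values $t_1>t_2>t_3$ off the diagonal. Let $\tau=\max|t_i|$. Then $|\rho|\lesssim\tau$ and $n^{-1/2}\lesssim\tau=o(1)$. The polynomial $F(t)=\prod(t-t_i)=t^3-e_1t^2+e_2t-e_3$ satisfies
$$F(t(x,y))=\gamma I\ \text{ as an operator},\qquad\gamma=F(1)/N.\tag{3}$$

Let $V_j$ be the space of polynomial functions of degree at most $j$ on $X$. Let $E_j$ project onto $V_j\ominus V_{j-1}$, and put $\Pi_1=E_0+E_1$ and $\Pi=\Pi_1+E_2=I-E_3$. Let $\mathcal S^j$ be the space of symmetric $j$-tensors, with the symmetrized product. Let $\Phi$ and $\Phi_3$ evaluate elements of $\mathcal S^2$ and $\mathcal S^3$ on $X$. Put
$$\Xi=E_2\Phi,\quad\Psi=E_3\Phi_3,\quad K=\Xi\Xi^*,\quad\kappa=\gamma(n+2)/3=2n^{-2}(1+O(\tau)).$$
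The entrywise product $G\circ Y=\sum_ux_uYx_u$ preserves positivity.

Compressing (3) to $E_3$ gives $\Psi\Psi^*=\gamma E_3$. Thus
$$\Psi^*\Psi=\gamma(I-P_Z),\qquad Z=\ker\Psi,\qquad\dim Z\le(n+1)^2.\tag{4}$$
This plays the role of the Bessel inequality in Balla's work on equiangular lines [Ba]. For $U=E_2(G\circ E_3)E_2$, taking a partial trace gives
$$\Xi^*U\Xi=\kappa(I-D),\qquad0\preceq D\preceq I,\qquad\operatorname{tr}D\lesssim n.\tag{5}$$
Since $U\preceq1+O(\tau)$, all but $O(n)$ eigenvalues of $\Xi^*\Xi$ exceed $\kappa/2$. After one more partial trace, all but $O(1)$ eigenvalues of $\Sigma$ exceed $1/(2n)$. Hence there are projections $P_{\rm low}$ and $P_{\rm exc}$, of ranks $O(n)$ and $O(1)$, with
$$\Pi\preceq2S/\kappa+P_{\rm low},\qquad E_1\preceq2nG+P_{\rm exc}.\tag{6}$$
Treating the diagonal separately and using (6), we get
$$\|G\circ Y\|_2\lesssim\tau\|Y\|_2+\sqrt n\qquad(0\preceq Y\preceq\Pi).\tag{7}$$

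For $g=E_2g$, two more blocks of (3) read
$$\langle g,G_3g\rangle+6\langle\rho g,Sg\rangle+6\langle\rho g,G\rho g\rangle=e_1\langle g,Kg\rangle+\gamma\|g\|^2,\tag{8}$$
$$E_3G_3g=-3E_3\rho Kg.\tag{9}$$
If also $g\perp\rho V_1$, then (8) gives
$$\langle g,G_3g\rangle\lesssim\tau\|g\|\|Kg\|+\gamma\|g\|^2.\tag{10}$$

### 4.2. A Poincaré inequality

Fix a large constant $\Lambda$. Inside $E_2$, let $P_{\mathcal B}$, $P_-$ and $P_+$ be the spectral projections of $K$ for $[\kappa/2,2\kappa]$, $[0,\Lambda\kappa]$ and $(\Lambda\kappa,\infty)$. Put $K_+=KP_+$. By (5), $P_+UP_+\preceq1/\Lambda$. We write $\mathcal B$ for the range of $P_{\mathcal B}$, and $\Xi^{-1}$ for the inverse of minimal norm on $\mathcal B$.

**Lemma 4.1.** *The space $\mathcal B$ has codimension $O(n)$ in $V_2$, and every function $f$ satisfies*
$$\operatorname{Var}f\lesssim n^{-2}\|E_3f\Pi\|_2^2+\|f\|_\infty^2/n\lesssim\|E_3f\Phi\|_2^2+\|f\|_\infty^2/n.\tag{11}$$

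*Proof.* Let $P$ project onto the part of the spectral subspace for $[2\kappa,\Lambda\kappa]$ that is orthogonal to $\rho V_1$. By (5), (6) and (10),
$$\tfrac13\operatorname{tr}P\le\operatorname{tr}P(G\circ\Pi)\lesssim\Lambda\tau\operatorname{tr}P+n.$$
So this spectral subspace has dimension $O(n)$.

For any $f$, write $fx_v=\Xi q_v+r_v$ with $q_v=\Xi^{-1}P_{\mathcal B}(fx_v)$. Then $\Psi(uq_v-vq_u)=E_3(x_vr_u-x_ur_v)$, and
$$\sum_{u,v}\|uq_v-vq_u\|^2=\tfrac{2(n+1)}3\sum_v\|q_v\|^2-\tfrac43\sum_u\Big(\sum_v\langle q_v,uv\rangle\Big)^2.$$
The components in $Z$ contribute $O(n\sum\langle q_v,Dq_v\rangle)$ to the left side. Therefore (4) gives
$$I\lesssim G\circ(E_3+P')+n\sum_u\omega_u\omega_u^*,\tag{12}$$
where $P'=\Pi-P_{\mathcal B}+\kappa(\Xi^{-1})^*D\Xi^{-1}$ and $\omega_u=\sum_vx_v\,\kappa K^{-1}P_{\mathcal B}(x_ux_v)$.

Note that $\sum\|\omega_u\|^2\lesssim1$. Taking the trace of (12) against $P_+$ and using (7), we get
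$$\operatorname{tr}P_+\lesssim(\Lambda^{-1}+\tau)\operatorname{tr}P_++\sqrt{n\operatorname{tr}P_+}+n.$$
This proves the first claim, and also $\operatorname{tr}P'\lesssim n$.

Now put $\mathcal E^2=\|E_3f\Pi\|_2^2+n\|f\|_\infty^2$. Let $Y=\Xi^{-1}P_{\mathcal B}f\Xi$ on $\Xi^{-1}\mathcal B$, extended by zero. Suppose $q_u\in\Xi^{-1}\mathcal B$ and $\sum uq_u=0$. Then $r=\sum x_u\Xi q_u$ lies in $V_2$, and
$$\Psi\sum_uu\,Yq_u=E_3fr-E_3\sum_ux_u(I-P_{\mathcal B})f\Xi q_u.$$
Let $P_{\rm s}$ project $V\otimes\mathcal S^2$ onto $\mathcal S^3$. The families $(q_u)$ above have codimension $O(n^2)$ in $\ker P_{\rm s}$. So (4) gives $\|P_{\rm s}(I\otimes Y)P_{\rm s}^\perp\|_2^2\lesssim n\mathcal E^2$.

For traceless $Y$, expanding $P_{\rm s}$ into permutations shows that this squared norm equals
$$\tfrac{2n+2}9\|Y\|_2^2-\tfrac49\|\operatorname{tr}_1Y\|_2^2\ge\tfrac n9\|Y\|_2^2.$$
Here the partial trace satisfies $\|\operatorname{tr}_1Y\|_2^2\le\frac{n+2}4\|Y\|_2^2$. Thus $Y=cI+O_2(\mathcal E)$ with $|c|\lesssim\|f\|_\infty$, and $\|(f-c)\Pi\|_2\lesssim\mathcal E$. Equivalently, $\operatorname{tr}\big((f-c)^2(G\circ\Pi)\big)\lesssim\mathcal E^2$.

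Finally, $E_3(G\circ KP_{\mathcal B})E_3$ differs from $\gamma E_3$ by rank $O(n^2)$. So all but $O(n^2)$ eigenvalues of $G\circ\Pi$ are $\gtrsim1/n$, which gives $n^2\|f-c\|^2\lesssim\mathcal E^2$. The second inequality in (11) follows from (6). ∎

Let $\sigma$ be the maximum of $\operatorname{Var}(\Phi q)$ over unit tensors $q\in\mathcal S^2$.

**Lemma 4.2.**

*(a) $\|G\|\lesssim1/n$, $s^2\lesssim\tau/n$ and $\sigma\lesssim\tau/n$.*

*(b) $\operatorname{tr}(PG_3)\lesssim\tau/n$ for every projection $P\preceq P_-$ of rank $O(n)$.*

*(c) $\|(K-\kappa)P_-\|_2\lesssim\tau/n$ and $\operatorname{tr}K_+\lesssim\tau^3$.*

*(d) $\|E_1-nG\|_2\le\|n\Sigma-I\|_2\lesssim\tau\sqrt n$.*

*Proof.* (a), (b). Apply (11) and (4) to $x_u$ to get $\|G\|\lesssim1/n$. By (9) and (10), $\|E_3\rho g\|^2\lesssim\tau\|g\|^2/n$ on a subspace of codimension $O(n)$ in $V_2$. So (11) gives $s^2\lesssim\tau/n$, and then (6) gives $\|\rho\Pi_1\|_2^2\lesssim\tau$.

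In (8), write $Sg=Kg+\Pi_1Sg$ and use $\|\Pi_1\Phi\|_2^2\lesssim n\sigma+1/n$. For $P$ as in (b), this gives
$$\operatorname{tr}(PG_3)\lesssim\Lambda\tau/n+\sqrt{\Lambda\tau\sigma/n}.\tag{13}$$

Let $q$ attain $\sigma$, and put $f=\Phi q-\mathbb E\Phi q$. Since $\sigma f=Sf-\mathbb ESf$, we have $\|f\|_\infty^2\lesssim\tau^2/(n\sigma)$. Moreover,
$$\|E_3f\Phi\|_2^2\lesssim\sum_v\big(\|E_3fx_v\|^2+\|P_-fx_v\|^2\big)+\sigma/\Lambda.$$
The first terms sum to at most $\kappa$. The second terms are bounded by (13), because $(\Phi q)(\Phi q)^*\preceq S$. Now (11) gives $\sigma\lesssim\tau/n$, and (b) follows.

(c). By (7), $\|E_2-U\|_2\lesssim n\tau$, so (5) gives the first bound. For the second, write
$$E_2\omega_u=E_2\sum_vx_v(\kappa K^{-1}P_{\mathcal B}-E_2)(x_ux_v)-2E_2(\rho x_u)-E_2\sum_vx_vE_1(x_ux_v).$$
Summed over $u$, the three squared norms are $O(\tau^2+\operatorname{tr}K_+)$, $O(s^2)$ and $O(n\|K\|\cdot n\sigma+\sigma)=O(\tau^2)$. The last bound uses (6).

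We also have $K(x,x)\lesssim1+\sigma P_{\rm exc}(x,x)$. Separating the diagonal therefore gives $\operatorname{tr}K_+(G\circ P')\lesssim\tau\sqrt{n\sigma\operatorname{tr}K_+}+\tau/n$. Taking the trace of (12) against $K_+$, we obtain
$$\operatorname{tr}K_+\lesssim(\Lambda^{-1}+\tau)\operatorname{tr}K_++\sqrt{\tau^3\operatorname{tr}K_+}+\tau^3.$$

(d). We have
$$\|x_u\|^2=\sum_v\|\Xi(uv)\|^2+\langle x_u,(2\rho+G\circ\Pi_1)x_u\rangle.$$
By (a), (c) and (6), $n\Sigma-I$ is the sum of a term $O_2(\tau\sqrt n)$ and a term of trace norm $O(n\tau^3)$. Its operator norm is $O(1)$, so its squared Hilbert–Schmidt norm is $O(n\tau^2)$. ∎

### 4.3. Third and fifth moments

Put $A=n\,\mathbb Ex^{\otimes3}$, and regard it as a map $u\mapsto A_u$ from $V$ to $\mathcal S^2$. Define
$$\hat h=A^*A=\sum_uA_u^2,\qquad h=\tfrac1n\operatorname{tr}\hat h,\qquad\overline{h^2}=\tfrac1n\operatorname{tr}\hat h^2.$$
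Let $h_i\ge0$ be the eigenvalues of $\hat h$. Lemma 4.2 gives $\|\hat h\|\lesssim\tau$ and
$$\Xi^*\Xi=\kappa I+O_2(\tau^2/\sqrt n),\qquad\Phi^*\Phi=\Sigma\otimes\Sigma+\tfrac1nAA^*+\kappa I+O_2(\tau^2/\sqrt n).\tag{14}$$

Let $\mathcal G$ consist of the tensors $q\in\Xi^{-1}\mathcal B$ with $\Phi q\perp V_1+\rho V_1$. It has codimension $O(n)$. Put $\Xi_0=\Phi P_{\mathcal G}=\Xi P_{\mathcal G}$ and $K_0=\Xi_0\Xi_0^*\preceq S$. Define the following operators on $\mathcal S^2$:
$$R=\kappa^{-1}\Phi^*\Xi_0,\qquad B_u=\kappa^{-1}\Phi^*x_u\Xi_0,\qquad M_u=\kappa^{-1}\Xi_0^*x_u\Xi_0,$$
$$L_u\psi=A_u\psi+\psi A_u,\qquad J_u\psi=L_u\psi+A_{\psi u},\qquad W_u=M_u-L_u.$$
In $A_{\psi u}$, the matrix $\psi$ is applied to the vector $u$.

Each indexed family is a tensor with five indices, and also a map $\mathcal S^2\to V\otimes\mathcal S^2$. By (10), these maps have norm $O(\sqrt\tau)$. The maps $B$ and $J$ take values in $\mathcal S^3$, and $R=I+O_2(n\tau)$.

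**Lemma 4.3.** *There is a fully symmetric traceless tensor $H$ such that $W$, $B-J$ and $H$ agree up to $O_2(n\tau^{3/2})$. Applying a linear map $Y$ to any two indices of $W$ gives a tensor of norm*
$$O\big(\sqrt\tau\,\|Y\|_2+n\tau^{3/2}\|Y\|\big).\tag{15}$$
*Moreover, on $\mathcal S^2$,*
$$\tfrac32(\hat h\otimes I+I\otimes\hat h)+W^*W=e_1I+O_2\big(n\tau^2+\kappa^{-1}\|\Phi^*\rho\Xi_0\|_2\big).\tag{16}$$

*Proof.* We have
$$\kappa(B_u-M_u)=P_{\mathcal G}^\perp\Xi^*x_u\Xi_0+\Phi^*(E_1-nG)x_u\Xi_0+n\Phi^*Gx_u\Xi_0.$$
After division by $\kappa$, the first term is $O_2(n\tau^{3/2})$ by Lemma 4.2(b),(c). The second has the same bound by (a),(d). The third sends $\psi$ to $A_{(R\psi)u}$. Thus $W=B-J+O_2(n\tau^{3/2})$.

So $W$ is nearly symmetric in its first three indices. Since each $W_u$ is self-adjoint, $W$ is nearly symmetric in all five. This gives (15). By (15), the trace part of the symmetrization of $W$ has norm $O(n\tau^{3/2})$, and removing it gives $H$.

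By (8), $B^*B$ equals the right side of (16). By (15), $\|J^*W\|_2\lesssim n\tau^2$. Finally,
$$J^*J=\tfrac32(\hat h\otimes I+I\otimes\hat h)+6\sum_uA_u\otimes A_u,\tag{17}$$
and the last sum is $O_2(\|\hat h\|_2)=O_2(n\tau^2)$. ∎

## 5. Proof of Theorem 2

By Proposition 3.1, it suffices to exclude $n^{-1/2+\delta}\le\tau=o(1)$ for each $\delta>0$.

**The scalar products.** The error in (16) is $O_2(n\tau^2+ns)=o(n\tau)$. Hence $h_i\le e_1/3+o(\tau)$ for all but $o(n)$ indices $i$. Multiply (3) entrywise by $G$ and average. By (14),
$$e_2=e_1h-\overline{h^2}+o(\tau^2),\qquad\text{so}\qquad-o(\tau^2)\le e_2\le\tfrac29e_1^2+o(\tau^2).$$
Since $\mathbb Et^2\lesssim1/n$, one of the $t_i$ is $o(\tau)$. Also $e_1\ge-o(\tau)$. It follows that $t_3=o(\tau)$, $t_1=\tau$ and $t_2\le\tau/2+o(\tau)$.

**A measure concentrated on an almost clique.** Let $P_0$ project onto $\Phi\mathcal G$, which has dimension $d\sim n^2/2$, and put $X_u=P_0x_uP_0$. By (4) and $P_0\preceq2S/\kappa$,
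$$\sum_{u,v}\|[X_u,X_v]\|_2^2\le4\|P_0^\perp(G\circ P_0)P_0^\perp\|_2^2\lesssim n.$$
Since $H\perp L$, the trace of (16) gives
$$\sum_u\|X_u\|_2^2=\|M\|_2^2+o(\tau d)\ge(e_1-h-o(\tau))d\ge(t_2+\tau/2-o(\tau))d.$$

Apply Lemma 2.2. On average, both $\sum_u\|(\Pi-P_0)x_ug\|^2$ and $\|\rho g\|^2$ are $O(1/n)$. So there is a unit vector $g\in\Phi\mathcal G$ for which the probability measure $\nu$ with density $g^2$, and its mean $y$, satisfy
$$t_2+\tau/3\le|y|^2\lesssim\tau,\qquad\sum_u\|\Pi(x_u-y_u)g\|^2=o(\tau),\qquad\|\rho g\|=o(\tau).$$
By (4), $\|E_3x_ug\|^2\lesssim1/n$ for every unit vector $u$. Thus the covariance matrix of $\nu$ has Hilbert–Schmidt norm $o(\tau)$. Therefore $t=|y|^2+o(\tau)$ in $L^2(\nu\times\nu)$, and so $t=t_1$ with probability $1-o(1)$.

For every $C\subset X$ we have $\nu(C)\le2\kappa^{-1}\|1_CS1_C\|\lesssim(1+|C|\tau^2)/n$. Hence the atoms larger than a suitable multiple of $\tau^2/n$ have total mass at most $1/3$. Remove them, together with a further set of mass $o(1)$, and renormalize. Now all atoms are $O(\tau^2/n)$, and $\nu\{x':t(x,x')\ne t_1\}=o(1)$ uniformly in $x$.

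**The contradiction.** Let $\pi$ be the probability that $t\in\{t_2,t_3\}$, and let $G'$ be the Gram kernel centered at the new mean. Off the diagonal, $G'=t-t_1+a$, where $\|a\|_\infty=o(\tau)$ and $\int a^2=o(\tau^2\pi)+O(\tau^4/n^2)$. Since $\int G'^2\gtrsim1/n$, we get $\tau^2\pi\gtrsim1/n$. But then, for some $c>0$,
$$0\le\int G'^3\le-c\tau^3\pi+O(\tau^2/n)<0.\qquad∎$$

## 6. Sets with scalar products of order $n^{-1/2}$

Fix a small $\varepsilon>0$ and a much smaller $\delta>0$, and assume $\tau\le n^{-1/2+\delta}$. Put
$$\beta=|e_1|+1/n,\qquad\theta=\beta\sqrt n,\qquad\eta=e_2+3/n,\qquad\xi=s^2+n^{-2}.$$

**Convention.** In Sections 6.1 and 6.2, the symbols $\lesssim$ and $O$ may hide a factor $n^{O(\delta)}$. In Theorem 3 and Sections 6.3 and 7, they may hide a factor $n^{O(\varepsilon)}$. The symbols $o$, $\asymp$, $c$ and $C$ hide no such factor. Errors in identities between functions are measured in $L^2$.

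**Theorem 3.** *We have $\xi\lesssim\beta/n$ and $e_3=(h-e_1)/n+O(\xi/\sqrt n)$. Moreover, one of the following holds.*

*(A) $\beta h+|\eta|\lesssim\xi$. If $\theta\ge n^{-0.3}$, then also $e_1>0$ and $\xi\lesssim n^{-2}\theta^{-1/2}$.*

*(B) $n^{-1+\varepsilon/3}\le e_1\le\sqrt{11/n}$, $\xi\lesssim n^{-2}$, and*
$$\eta=h(e_1-h)+4h/n+O(n^{-2}),\qquad e_1=3h-3/n+O(n^{-2}/\beta).$$

In case (A), $F$ is close to a combination of two consecutive Hermite polynomials. In case (B), it is close to a Charlier polynomial.

### 6.1. Moment identities

Let $w$ be the vector function with coordinates $w_u=\Phi A_u$. Then $nGw=\hat hx$. Put $\zeta=\langle x,w\rangle=nG_31$, $\phi=\|w-\hat hx\|$ and $F_0(t)=t^3-e_1t^2+\eta t$. Lemma 4.2 gives
$$\sum_u(\operatorname{tr}A_u)^2\lesssim ns^2,\qquad\|\Pi_1(w-\hat hx)\|\lesssim1/n,\qquad\phi^2\lesssim h/n+n^{-2}.\tag{18}$$

**Lemma 6.1.** *For $j\le4$, the compression of $G_j$ to $1^\perp$ has norm $O(n^{-(j+1)/2})$, and $\operatorname{Var}(G_j1)\lesssim n^{-j-1/2}$. For $j=3,4$, the operator $E_2G_jE_2$ is the sum of a term of norm $O(n^{-(j+2)/2})$ and a term $O_2(n^{-(j+1)/2})$.*

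*Proof.* Lemma 4.2 gives $S1=1/n+O(n^{-7/4})$ and $\|S-E_0/n\|\lesssim n^{-3/2}$, which covers $j\le2$.

For $j=3,4$, divide $G^j$ by $F(G+\rho(x)+\rho(y))$. This writes $G_j$ as a diagonal operator of norm $O(n^{-3})$, plus terms $\rho^aG_i\rho^b$ with $i\le2$ and coefficients $O(\tau^{j-i-a-b})$. The first two claims follow from $s\lesssim n^{-3/4}$.

The terms with $a,b\ge1$ are $O_2(n^{-(j+1)/2})$, by an entrywise estimate. Among the other terms, only those with $i=2$ survive compression to $E_2$. For these, write $SE_2=KP_-+K_++\Pi_1SE_2$. Then use $\operatorname{tr}K_+\lesssim n^{-3/2}$, $\|\rho\Pi_1\|_2\lesssim n^{-1/4}$, $\|\Pi_1SP_-\|\lesssim n^{-7/4}$ and $\|\Pi_1SP_+\|_2\lesssim n^{-3/2}$. ∎

In particular $\|\Phi^*\rho\Phi\|_2^2=\langle\rho,G_4\rho\rangle\lesssim n^{-4}$, so **the error in (16) is $O_2(1)$**. The trace of (16) gives $e_1\ge-O(1/n)$, $h\lesssim\beta$ and $\|B\|_2^2\lesssim n^2\beta$. Its diagonal gives $\sum_i(h_i-\frac23\beta)_+^2\lesssim1/n$. Hence
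$$\overline{h^2}\le\tfrac34\beta h+O(n^{-2}),\qquad\|\hat h^2\|_2\lesssim\beta\|\hat h\|_2+1/n.\tag{19}$$

Let $m$ also denote the map $\psi\mapsto m\psi\in\mathcal S^3$. By (9), $\Psi(B+3mR)=0$. Since $\|\Xi(R-I)\|_2^2\lesssim1/n$, this and (11) give
$$\|\Psi(B+3m)\|_2\lesssim1/n,\qquad\xi\lesssim\beta/n.\tag{20}$$

**Lemma 6.2.** *The formula for $e_3$ in Theorem 3 holds, and*
$$\eta=e_1h-\overline{h^2}+4h/n+O\big(\xi+\phi^2+n^{-3/2}\|\hat h-hI\|_2\big).\tag{21}$$
*Moreover, $\operatorname{Var}\zeta\lesssim h/n$, and there are constants $c_0,c_1$ with*
$$F_0(\rho)+\zeta/n=c_0+O(n^{-9/4}),\tag{22}$$
$$F_0'(\rho)+(3\rho-e_1)\zeta+|w|^2=c_1+O(n^{-7/4}).\tag{23}$$

*Proof.* The bound on $\operatorname{Var}\zeta$ is Lemma 6.1 for $j=3$. Averaging (3) gives the formula for $e_3$, since $\mathbb EG_2=1/n+O(n^{-2})$ and $\mathbb EG_3=h/n$.

Write $S=E_0/n+Y+K+Y'$, where $Y(x,y)=\langle x,\hat hy\rangle$. Then $E_2Y'E_2=0$, and (6) gives $\|Y'\|_2^2\lesssim\phi^2/n+n^{-3}$. Also $\operatorname{tr}K=1-h+O(1/n)$, so (14) gives $\|K\|_2^2=2(1-h)^2/n^2+O(n^{-3})$. Expanding $\|S-E_0/n-Y\|_2^2$ and using $\operatorname{tr}(n\Sigma-I)=0$, we obtain
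$$n\,\mathbb EG_4=\overline{h^2}+(3-4h)/n+O\big(n^{-2}+\phi^2+n^{-3/2}\|\hat h-hI\|_2\big).$$
Now average $nG\cdot F(t)$. The terms containing $\rho$ contribute $6\langle\rho,\zeta\rangle+O(\xi)$, which is within the error in (21).

For (22) and (23), average $F(t)$ and $G\cdot F(t)$ over $y$ only. For $b\ge1$, Lemma 6.1 gives $n^{(j+b)/2}G_j\rho^b=c'+O(n^{-3/4})$ with a constant $|c'|\lesssim n^{-1/2}$. So the terms containing $\rho(y)$ contribute only constants and admissible errors. It remains to use $G1=0$, $S1=1/n+O(n^{-7/4})$ and
$$G_41=|w|^2/n+\text{const}+O(n^{-11/4}).$$
The last identity follows from (14) and Lemma 6.1. ∎

We need one more form of (3). For $g\perp1$, put $Q=\Phi^*g$, $C=\Phi_3^*g$ and $a_i=\mathbb Eg\rho^ix$. Then
$$\begin{aligned}\gamma\|g\|^2={}&\|C\|^2+6\langle\Phi^*\rho g,Q\rangle-e_1\|Q\|^2+6|a_1|^2+6\langle a_0,a_2\rangle\\&-4e_1\langle a_0,a_1\rangle+e_2|a_0|^2+2\langle\rho,g\rangle\langle3\rho^2-e_1\rho,g\rangle.\end{aligned}\tag{24}$$
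Here $\|C\|^2=\|C^\circ\|^2+\frac3{n+2}|a_0-2a_1|^2$, where $C^\circ$ is the traceless part of $C$.

### 6.2. Large third moment

In this subsection we assume $\beta h\ge n^\varepsilon\xi$ and prove (B). The assumption gives $\beta\sim e_1\ge n^{-1+\varepsilon/3}$. By (18), (19) and (21), $\eta\asymp\beta h$. Put $\omega=\|W\|_2$.

The next lemma develops Musin's idea [Mu] of exploiting the sign of one coefficient of $F$. It uses the exact leading constant in the bound (4) on $\dim Z$.

**Lemma 6.3.** $\omega^2=o(n^2\beta)$.

*Proof.* Call a map on $V$ *negligible* if it is the sum of a map of norm at most $n^{-c\varepsilon}$ and a map of rank $o(n)$. For maps on $V\otimes V$ or $\mathcal S^2$, allow rank $o(n^2)$. Put
$$\mu=|m|^2,\qquad\lambda=n^{-1/2+\varepsilon/4},\qquad\gamma'=n^{-1-\varepsilon/4}s^2+n^{-3}.$$
For a small constant $c$, we distinguish two cases.

- (i) $\mu^2\le c\eta$. Put $\varphi=e_1\rho$, $\nu=\beta$ and $Q'=Q$.
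- (ii) $\mu^2>c\eta$. Put $\varphi=\rho^2-\frac23e_1\rho$ and $\nu=\min(\beta,\mu)$, and let $Q'$ be the restriction of $Q$ to $m^\perp$.

In both cases $s^2\lesssim\nu/n$, so $\gamma'\lesssim n^{-2-\varepsilon/4}\nu$.

**Quadratic relations.** An entrywise estimate gives $\|\rho S\rho\|_2\lesssim\xi/n$. So $\|\Phi^*\rho g\|^2\lesssim\gamma'\lambda\|g\|^2$ on a subspace of codimension $o(n)$, which we take orthogonal to $1,\rho,\rho^2$. We claim that on this subspace
$$\eta|a_0|^2+|a_1|^2\lesssim\gamma'\|g\|^2+\lambda\|Q'\|^2+\eta^{-1}|\mathbb Eg\varphi x|^2.$$

In case (i), this follows from (24). Indeed $a_2=C(m,m,\cdot)$, so $6\langle a_0,a_2\rangle$ is absorbed by $\|C^\circ\|^2$ and a small part of the left side.

In case (ii), the component $Q-Q'$ contributes $(12\langle a_1,a_2\rangle-2e_1|a_1|^2)/\mu$ to (24). Substitute $a_2=\frac23e_1a_1+\mathbb Eg\varphi x$. This cancels $-4e_1\langle a_0,a_1\rangle$ and produces the nonnegative term $6e_1|a_1|^2/\mu$. The claim follows by Cauchy–Schwarz.

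By duality, up to maps of rank $o(n)$ in $u$,
$$\sqrt\eta\,x_u=\Phi q_u+\eta^{-1/2}\varphi x_{Tu}+r_u,\qquad\rho x_u=\Phi\tilde q_u+\eta^{-1/2}\varphi x_{\tilde Tu}+\tilde r_u.\tag{25}$$
The squared operator norms are $O(\lambda)$ for $q,\tilde q$, $O(1)$ for $T,\tilde T$, and $O(\gamma')$ for $r,\tilde r$. In case (ii), $q_u$ and $\tilde q_u$ are supported on $m^\perp$. In case (i), we discard the second relation and put $\tilde q=0$.

**Linear parts.** We show that $n\eta^{-1}\Phi^*\varphi$ is negligible. The trace norm of $\Phi^*f$ is $O(\mathbb E|f|)$ for any $f$, and is $O(n^{-1/4}\|f\|)$ for $f\perp1$. By (23),
$$3\rho^2-2e_1\rho=\text{const}-3\rho(\zeta-h)-3h\rho+e_1\zeta-|w|^2+O(n^{-7/4}).$$
Use the first bound for $\rho(\zeta-h)$ and the second for the other centered terms. Since $\operatorname{Var}|w|^2\lesssim n^{-5/2}\|\hat h\|_2^2$, in both cases the trace norm of $\Phi^*\varphi$ is
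$$O(\xi+h/n+\sqrt\eta/n)=O(n^{-\varepsilon/3}\eta).$$
Now pair (25) with the linear functions, using also $\|\Phi^*\rho\|^2\le\sigma s^2$. We find that $\eta^{-1/2}A^*q-I$ and $\eta^{-1/2}A^*\tilde q$ are negligible.

**Counting cubic relations.** Let $\tilde Z=\Psi^{-1}(E_3\varphi\Phi\mathcal S^2)$. On tensors over $m^\perp$, define three maps into $\mathcal S^3$:
$$\mathcal L_1(u\otimes v)=q_uv,\qquad\mathcal L_2\psi=m\psi-\sum\psi_{uv}\tilde q_uv,\qquad\mathcal L_3\psi=B\psi+3\sum\psi_{uv}\tilde q_uv.$$
By (4), (20) and (25), up to rank $o(n^2)$, each is within squared Hilbert–Schmidt distance $O(n\gamma'/\gamma)$ of a map into $\tilde Z$. So each differs from such a map by $\sqrt\nu$ times a negligible map.

Let $\pi$ restrict tensors to $m^\perp$. Let $P_W$ be the spectral projection of $W^*W$ for $[c'\beta,\infty)$, where $c'>0$ is an arbitrary constant. For $p\in\mathcal S^3$, define
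$$\mathcal D_1p=3\eta^{-1/2}(A^*\otimes I)\pi p,\qquad\mathcal D_2p=3\mu^{-1}\pi\,p(m,\cdot,\cdot),\qquad\mathcal D_3p=P_W(W^*W)^{-1}W^*\pi p.$$
In case (i), omit $\mathcal L_2$ and $\mathcal D_2$. Up to rank $o(n^2)$, the maps $\mathcal D_i$ have norm $O(\nu^{-1/2})$. Modulo negligible maps,
$$(\mathcal D_i\mathcal L_j)=\begin{pmatrix}I&0&O(1)\\0&I&0\\0&0&P_W\end{pmatrix}.$$
For the first row, use the linear parts found above. The contractions in which $A^*$ meets the factor $v$ have squared norm $O(\eta^{-1}\|\hat h\|\,n\lambda)=O(n^{2-3\varepsilon/4})$. For the second row, use $\|B_m\|_2\lesssim1$. For the third row, use Lemma 4.3, which also gives $\|\pi B-B\|_2\lesssim n^{1/4}$.

In case (ii), we obtain
$$\tfrac32n^2+\operatorname{rank}P_W-o(n^2)\le\dim\tilde Z\le\dim Z+\tbinom{n+1}2.$$
In case (i), $\pi\tilde Z=\pi Z$, and we obtain $n^2+\operatorname{rank}P_W-o(n^2)\le\dim Z$. By (4), $\operatorname{rank}P_W=o(n^2)$ in both cases. Since $c'$ is arbitrary and $W^*W\preceq e_1I+O_2(1)$, the lemma follows. ∎

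**Lemma 6.4.** *$\omega^2\lesssim1/\beta$ and $\|\hat h-hI\|_2^2\lesssim1/n$.*

*Proof.* Work in an eigenbasis of $\hat h$. Call an index $a$ *good* if $|h_a-e_1/3|\le e_1/1000$. Let $P$ project onto the good indices, so that $\|AP\|^2\le e_1$.

**An identity for $M$.** We first prove
$$\sum_{a\text{ good}}\Big\|\sum_{b,c}A_{abc}M_bM_c-h_aM_a\Big\|_2^2\lesssim\beta.\tag{26}$$
Put $f_a=w_a-h_ax_a$. The operator inside the norm is
$$\kappa^{-1}\Xi_0^*f_a\Xi_0-\kappa^{-1}\sum_{b,c}A_{abc}\,\Xi_0^*x_b(I-K_0/\kappa)x_c\Xi_0.$$

Summed over good $a$, the components $E_0f_a$, $E_1f_a$ and $E_2f_a$ have squared norms $O(\beta n^{-2})$, $O(\beta n^{-3/2})$ and $O(\beta/n)$. Also $\sum(E_2f_a)(E_2f_a)^*=O_2(\beta n^{-3/2})$. Since $\|\Xi_0^*f\Xi_0\|_2^2\le\langle f,G_4f\rangle$, Lemma 6.1 shows that the first term contributes $O(\beta)$.

In the second term $E_0$ contributes nothing, and we split the rest of $I-K_0/\kappa$ into four pieces.

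- The piece $E_3$ contributes $O(n^{-2})\big(n^2\sum(\operatorname{tr}A_a)^2+n\operatorname{tr}\hat h+\beta\dim Z\big)=O(\beta)$, by (4).
- The piece $nG$ gives the operator $\frac12n\kappa R^*L_aR$, which contributes $O(\beta)$.
- Each of the pieces $Y=E_1-nG$ and $Y=E_2-K_0/\kappa$ contributes at most $\beta\kappa^{-2}\operatorname{tr}((G\circ K_0)Y)^2$. For the first, $\|Y\|_2\lesssim1$ suffices. For the second, use $\|Y\|_2\lesssim\sqrt n$, $\|Y\|\lesssim1$, $G\circ K_0\preceq G_3$ and Lemma 6.1.

This proves (26).

**Bad indices.** Put $\Omega=W^*W$ and $\mathcal P=P\otimes P$. By (16), $\Omega\preceq e_1I+O_2(1)$ and $\mathcal P\Omega\mathcal P\preceq0.003e_1I+O_2(1)$. Hence
$$\|\Omega\|_2\le\sqrt{e_1}\,\omega+O(1),\qquad\|\mathcal P\Omega\mathcal P\|_2\le0.06\sqrt{e_1}\,\omega+O(1),$$
and $n\|\hat h-\frac13e_1I\|_2^2\le\beta\omega^2+O(1)$. So it suffices to bound $\omega$.

Suppose $\beta\omega^2\ge n^{C\delta}$ with $C$ large, so that the errors $O(1)$ are $o(\sqrt\beta\,\omega)$. The number $r$ of bad indices is at most a constant times $\omega^2/(n\beta)$, which is $o(n)$ by Lemma 6.3. The part of $W$ whose last two indices are bad has squared norm at most $e_1r^2+O(r)=o(\omega^2)$. By approximate symmetry, the same holds for any two indices.

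**Pairing with $H$.** Pair the operators in (26) with $H_a$ and sum over good $a$. The linear term gives at least $0.16e_1\omega^2$. In the quadratic term, substitute $M=L+W$.

Since $H$ is traceless, only the tensor $\sum A_{abc}A_b\otimes A_c$ survives from $L_bL_c$. Its squared norm is at most $\|\hat h\|\operatorname{tr}\hat h^2\lesssim\beta$.

In the mixed terms, the map $Y=\sum_bPA_b\otimes A_b$ acts on two indices of $W$. It satisfies $\|Y\|\lesssim\sqrt{\beta\tau}$ and $\|Y\|_2\lesssim\beta\sqrt n$, so (15) bounds the result by $O(\sqrt\beta)$.

It remains to bound $\sum A_{abc}\operatorname{tr}(H_aW_bW_c)$. Insert $\mathcal P+\mathcal P^\perp$ between $W_b$ and $W_c$. Since $\sum\|W_b\mathcal PW_c\|_2^2=\|\mathcal P\Omega\mathcal P\|_2^2$, the first part is at most $(0.06+o(1))e_1\omega^2$.

In the second part, discard the entries of $W_b$ and $W_c$ that have a second bad index outside the pair on which $\mathcal P^\perp$ acts. Then replace $H$ by $W$. Since $\Omega\preceq e_1I+O_2(1)$, this costs $o(\beta\omega^2)$. What remains is
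$$\sum_{a,b,c\text{ good}}A_{abc}\operatorname{tr}(W_a\mathcal PW_b\,\mathcal P^\perp W_c\mathcal P),$$
which obeys the same bound. Thus $0.16\le0.12+o(1)$, a contradiction. ∎

**Lemma 6.5.** *$s\lesssim1/n$ and $\|w-hx\|\lesssim1/n$.*

*Proof.* Put $f=w-(h-\rho)x$. By (6), (18) and Lemma 6.4, $\|\Pi_1f\|\lesssim1/n$. By (20) and Lemmas 4.3 and 6.4, $\|\Psi(J+3m)\|_2\lesssim1/n$. This means that
$$\sum_{u,v}\|E_3(f_ux_v+f_vx_u)\|^2\lesssim n^{-2}.$$
With $Y=\sum(E_2f_u)(E_2f_u)^*$, it follows that $\operatorname{tr}Y\lesssim n^{-2}+\operatorname{tr}Y(G\circ\Pi)$.

We have $\|Y\|_2\lesssim\|\Xi AA^*\Xi^*\|_2+\|\rho G\rho\|_2\lesssim n^{-2}$. Now apply (6). Lemma 6.1 bounds $\kappa^{-1}\operatorname{tr}YG_3$ by $O(\tau\operatorname{tr}Y+n^{-2})$. The term with $P_{\rm low}$ is $O(n^{-2})$, where on the diagonal we use $|f(x)|^2\lesssim\tau$. Hence $\|f\|\lesssim1/n$.

Equations (22) and (23) now become
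$$F_0(\rho)-\frac\rho n=\text{const}+O(n^{-2}),\qquad\frac{F_0(h)-F_0(\rho)}{h-\rho}=c_1-|f|^2+O(n^{-3/2}).$$
Averaging the second and using (21) gives $|c_1|\lesssim n^{-3/2}$. Eliminate $F_0(\rho)$ and pair the result with $\rho$. This gives $s^2/n\lesssim sn^{-2}+n^{-3}$. ∎

The formula for $\eta$ in (B) now follows from (21).

**Lemma 6.6.** $e_1=3h-3/n+O(n^{-2}/\beta)$.

*Proof.* First, $\|E_2\Phi_3-\Xi J^*\|_2^2\lesssim n^{-2}/\beta$. Indeed, the component in $\Phi\mathcal G$ contributes $O(\kappa\|B-JR\|_2^2)$, which is bounded by Lemmas 4.3 and 6.4. The other $O(n)$ dimensions contribute $O(n^{-3/2})$, by Lemmas 4.2 and 6.1.

By (14), (17) and Lemma 6.4, $\|\Xi J^*\|_2^2=3h\operatorname{tr}K+O(n^{-3/2})$. Similarly,
$$\langle\Phi_3,\Xi J^*\rangle=3\sum_{u,v}\langle w_ux_v,E_2(x_ux_v)\rangle=3h\operatorname{tr}K+O(n^{-3/2}).$$
Here we used that $w-hx$ is orthogonal to $x$ and has norm $O(1/n)$, and that the vector function $\big(\sum_vx_vE_2(x_ux_v)\big)_u$ equals $x+O(\tau)$. Therefore $\operatorname{tr}E_2G_3=3h\operatorname{tr}K+O(n^{-2}/\beta)$.

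On the other hand, the trace of (8) gives $\operatorname{tr}E_2G_3=e_1\operatorname{tr}K+3/n+O(n^{-3/2})$. To bound the terms with $\rho$, note that $\operatorname{tr}\rho S$ and $\operatorname{tr}\rho G\rho$ are $O(s^2)$, and that $|\operatorname{tr}\rho S\Pi_1|\le\|\Pi_1\rho\|_2\|S\|_2\lesssim n^{-3/2}$. Since $\operatorname{tr}K=1+O(\tau)$, the lemma follows. ∎

The next lemma completes the proof of (B).

**Lemma 6.7.** *The number $\lambda=1/(nh^2)$ exceeds $0.9$.*

*Proof.* Suppose not, so that $1\lesssim\lambda\le0.9$. By (14), $AA^*$ is within $O_2(n^{-1/2})$ of a fully symmetric tensor. So the tensor $A_uA_v-A_{A_uv}$ is $O_2(n^{-1/2})$. Evaluate it at $u=v=x$ and use Lemmas 4.2, 6.4 and 6.5. This gives
$$\mathbb E\|A_x^2-hA_x-\tfrac hnI\|_2^2\lesssim n^{-5/2}.$$
Thus the matrices $Y_x=A_x/h+\lambda hI$ satisfy
$$\mathbb E\|Y_x^2-Y_x\|_2^2\lesssim n^{-1/2},\qquad\mathbb E\|[Y_x,Y_y]\|_2^2\lesssim n^{-1}.$$
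Also $\mathbb E_y\langle Y,Y_y\rangle^2\lesssim\|Y\|_2^2$ for every fixed matrix $Y$.

Consequently, for all but a fraction $O(n^{-0.1})$ of the pairs $(x,y)$, the product $Y_xY_y$ is within $O_2(n^{-0.2})$ of an orthogonal projection, and
$$\|Y_xY_y\|_2^2=\operatorname{tr}Y_xY_y+O(n^{-0.2})=t(x,y)/h+\lambda+O(n^{-0.2}).$$
Since $|k_i|\gtrsim n$, inequality (1) shows that each distance occurs with frequency $\gtrsim1$. So all three numbers $t_i/h+\lambda$ are within $O(n^{-0.2})$ of integers. By our formulas for $e_1,e_2,e_3$, their product is $-F(-\lambda h)/h^3=\lambda^3+O(n^{-1/2})$. This contradicts $n^{-O(\delta)}\le\lambda^3\le0.73$. ∎

### 6.3. Small third moment

Now assume $\beta h\le n^\varepsilon\xi$. By (18)–(21), $|\eta|+\overline{h^2}\lesssim\xi$, and $h$, $\phi$ and $\|\zeta\|$ are all $O(1/n)$. To finish the proof of (A), suppose $\theta\ge n^{-0.3}$, so that $e_1\sim\beta$.

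**Points with $\rho\notin[0.6e_1,0.7e_1]$.** Averaging (23) gives $|c_1|\lesssim\xi+n^{-7/4}$. Use $|w|^2\le2|w-\hat hx|^2+2|\hat hx|^2$ and (19). Then (23) gives
$$|3\rho^2-2e_1\rho+(3\rho-e_1)\zeta|\le f_1+f_2,$$
where $\mathbb E|f_1|\lesssim n^{-2}$ and $\|f_2\|\lesssim\xi+n^{-7/4}+n^{-1/4}\beta\sqrt\xi$.

At the points in question, $|3\rho^2-2e_1\rho|\gtrsim|\rho|(|\rho|+\beta)$. Therefore $\rho^2\lesssim\zeta^2+|f_1|+f_2^2/\beta^2$. These points contribute $o(\xi)+O(n^{-2}+n^{-5/2}\theta^{-2})$ to $s^2$.

**The remaining points.** Divide $[0.6e_1,0.7e_1]$ into intervals of length $\Delta=\sqrt\beta\,n^{-3/4}=o(\beta)$. Let $Y$ be the set of points with $\rho$ in one such interval. Let $\alpha$ be the density of $Y$, and let $\rho_0$ be a point of the interval.

Apply (24) to $g=1_Y-\alpha$. We have $\rho g=\rho_0g+\alpha\rho_0+g'$, where $\|g'\|^2\lesssim\alpha\Delta^2+\alpha^2s^2$. The terms of (24) are bounded below as follows.

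- The last term is at least $c\alpha^2\beta^3$.
- The terms with $Q$ sum to at least
$$2e_1\|Q\|^2-O\big(n^{-3/4}\|g'\|+\alpha\beta/n\big)\|Q\|-O(\alpha^2\beta^2/n).$$
- We have $a_1=\rho_0a_0+O(\|g'\|/\sqrt n)$ and $a_2=\rho_0^2a_0+O(\beta\Delta\sqrt{\alpha/n}+\alpha\beta n^{-5/4})$. The latter uses the entrywise bound $\langle\rho^2,G\rho^2\rangle\lesssim\beta^2n^{-5/2}$. Since $12\rho_0^2-4e_1\rho_0\ge e_1^2$, the other terms sum to at least $-O(\alpha\Delta^2/n+\alpha^2n^{-5/2})$.

Altogether, $\alpha^2\beta^3\lesssim\alpha n^{-3}+\alpha^2n^{-5/2}$. Since $\beta^3\ge n^{-2.4}$, we get $\alpha\lesssim(n\beta)^{-3}$. Summing over the $O(\beta/\Delta)$ intervals, these points contribute $O(n^{-2}\theta^{-1/2})$ to $s^2$.

Adding the two contributions gives $\xi\lesssim n^{-2}\theta^{-1/2}$. This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 1

Let $n\in[T,2T]$, and suppose $X$ is not a Johnson set. By Theorem 2, the results of Section 6 apply. By (1), $n\lesssim|k_i|\le n$, so both gaps between the $t_i$ are $\gtrsim n^{-1/2}$.

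Put $u=d_2-d_1$ and $v=d_3-d_2$. Lagrange interpolation gives $d_2=k_1u-k_3v$ and $d_2^2=k_1u^2+k_3v^2$. Hence
$$k_1(k_1-1)u^2-2k_1k_3uv+k_3(k_3-1)v^2=0.\tag{27}$$
In particular, each pair $(k_1,k_3)$ gives at most two patterns.

**Lemma 7.1.** *The pattern can be scaled so that $u,v$ are coprime integers not exceeding $n^{0.51}$. In particular, $k_1k_3(k_1+k_3-1)$ is a square.*

*Proof.* Put $M_i=\Gamma_i+k_iI$. The matrix $vM_3-uM_1=(|x-y|^2-d_2)$ has rank at most $n+2$. The entrywise product of $M_1$ and $(|x-y|^2-d_1)$ is a nonzero multiple of $I$. So a principal submatrix of $M_1$ of order $N'$ has rank at least $N'/(n+2)$.

If $u/v$ were irrational, then Galois conjugation in (27) would give $\operatorname{rank}M_1\le2n+4$, which is impossible (compare [BNS]). So $u/v$ is rational, and the discriminant of (27) is a square.

Take a maximal nonsingular submatrix of $M_1$ whose row and column sets are disjoint. Suppose its order is less than $L=100n$. By maximality, its Schur complement on the remaining points is diagonal, and so it has at most $n^2$ nonzero entries. Deleting the corresponding points leaves a principal submatrix of order $(1-o(1))N$ and rank less than $L$. This is impossible.

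So $M_1$ has a nonzero minor of order $L$ with entries $0$ and $1$. Since $uM_1$ is congruent modulo $v$ to an integer matrix of rank at most $n+2$, this minor is divisible by $v^{L-n-2}$. By Hadamard's inequality it is at most $L^{L/2}$ in absolute value. Hence $v\le n^{0.51}$, and the same argument applies to $u$. ∎

**Lemma 7.2.** *At most $T^{5/6+o(1)}$ patterns occur. At most $T^{o(1)}(\Delta+\sqrt T)$ of them satisfy $|k_1-k_3|\le\Delta$.*

*Proof.* We use a standard bound [VW, Lemma 3.5]. If $a,b,c$ are nonzero integers bounded by a fixed power of $T$, then $ax^2+by^2=c$ has $T^{o(1)}$ solutions bounded by that power.

By Lemma 7.1, we can write
$$k_1=abx^2,\qquad k_3=acy^2,\qquad k_1+k_3-1=bcz^2,$$
with $abc$ squarefree. Then
$$(2k_3+k_1-1)^2-ab(2cyz)^2=(k_1-1)^2,\qquad(k_1-k_3)^2+bc(2axy)^2=(k_1+k_3)^2.$$
So each of the numbers $k_1$, $k_3$ and $k_1+k_3-1$ determines the pattern up to $T^{o(1)}$ choices. This bounds the number of patterns with $\max(x,y,z)\ge T^{1/6}$ by $T^{5/6+o(1)}$.

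For the other patterns, $a\le C\sqrt T\,z/(xy)$, so there are $T^{5/6+o(1)}$ choices of $(x,y,z,a)$. The divisor bound then applies to
$$(bz^2-ay^2)(cz^2-ax^2)=a^2x^2y^2-z^2.$$
The right side is nonzero because $k_1,k_3>1$. This proves the first claim.

Next, fix $j=k_1-k_3$ with $|j|\ge2$. Then $a\mid j$, $b\mid j+1$, $c\mid j-1$ and $abx^2-acy^2=j$, which leaves $T^{o(1)}$ choices. If $|j|\le1$, then $2k_1-1$ or $2\max(k_1,k_3)$ is a square, which leaves at most $C\sqrt T$ choices. ∎

It remains to count the dimensions belonging to one pattern. Write $e=e_1$ and $F(t+e/3)=t^3-pt-q$. Then
$$p=\frac3n+\frac{e^2}3-\eta,\qquad q=\frac{2e^3}{27}-\frac{e\eta}3+e_3+\frac en.$$
The numbers $p/(1-e/3)^2$ and $q/(1-e/3)^3$ depend only on the pattern. Also $|q|\asymp(t_1-t_3)^3|u-v|/(u+v)$ and $k_1/k_3=d_3v/(d_1u)$. Hence
$$\frac{|u-v|}{u+v}\lesssim n^{3/2}|q|,\qquad|k_1-k_3|\lesssim n^{5/2}|q|+\sqrt n.\tag{28}$$
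Divide the values of $n$ and of $\beta$ into ranges of ratio $1.001$, and treat each pair of ranges separately. This costs only a logarithmic factor.

**Case (B).** Theorem 3 gives
$$p=\frac3n+\frac{e^2}9-\frac{5e}{3n}+O(n^{-2}),\qquad q=\frac e{3n}+\frac1{n^2}-\frac{5e^2}{9n}+O(n^{-3}/\beta).$$
Consider the main terms of the two invariants as functions of $(1/n,e)$. Up to factors $1+o(1)$ in each entry, their Jacobian matrix is
$$\begin{pmatrix}3&2e/9\\e/3&1/(3n)\end{pmatrix}.$$
Since $ne^2\le11$, its determinant is at least $5/(27n)$. So the pattern determines $1/n$ up to $O(n^{-2})$. By Lemma 7.2, this case gives $O(T^{5/6})$ dimensions.

**Case (A).** Here
$$p=\frac3n+\frac{e^2}3+O(\xi),\qquad q=\frac{2e^3}{27}+\frac hn+O(\xi/\sqrt n),\qquad0\le h\lesssim\xi/\beta.$$
There are three ranges of $\theta$.

1. Suppose $\theta\le n^{-0.28}$. Since $\xi\lesssim\beta/n$, we have $|q|\lesssim n^{-2}$. By (28) and Lemma 7.2, there are $O(\sqrt T)$ patterns. Through $p$, each determines $n$ up to $O(T\theta^2)$. This gives $O(T^{0.94})$ dimensions.

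2. Suppose $n^{-0.28}\le\theta\le n^{-0.18}$. Now $\xi\lesssim n^{-2}\theta^{-1/2}$, so $0<n^{3/2}q\lesssim n^{-0.54}$. Then $u\ne v$, and (28) contradicts Lemma 7.1.

3. Suppose $\theta\ge n^{-0.18}$. Then $n^{3/2}|q|\lesssim\theta^3$. Through $q$, the pattern determines $e$ up to $O(\xi/(n\beta^3))$. Through $p$, it then determines $n$ up to $O(\theta^{-5/2})$. By (28) and Lemma 7.2, the number of dimensions is
$$O\Big(\theta^{-5/2}\min\big(\theta^3T+\sqrt T,\ T^{5/6}\big)\Big)=O(T^{35/36}).$$

Restoring the hidden factors, at most $T^{35/36+O(\varepsilon)}$ dimensions in $[T,2T]$ are exceptional. Choosing $\varepsilon$ small and summing over dyadic intervals proves Theorem 1. ∎

## 8. Discussion

1. The proof bounds the exceptional set but does not list it. We expect that every sufficiently large exceptional dimension lies within a bounded distance of a number $3k^2$.

2. The conjecture of Glazyrin and Yu remains open for four or more distances. One obstacle is arithmetic: we have no analogue of Lemma 7.2 for longer patterns.

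3. It is natural to ask whether Theorem 1 holds for Euclidean sets that do not lie on a sphere. Our argument uses the linearity of $\rho$, most importantly in the dimension count of Lemma 6.3.

## References

[AY] H. Araki and S. Yamagami, An inequality for Hilbert–Schmidt norm, *Comm. Math. Phys.* 81 (1981).

[Ba] I. Balla, Equiangular lines via matrix projection, arXiv:2110.15842.

[BD] E. Bannai and R. M. Damerell, Tight spherical designs I, *J. Math. Soc. Japan* 31 (1979).

[BNS] P. Boyvalenkov, H. Nozaki and N. Safaei, Rationality of the inner products of spherical $s$-distance $t$-designs for $t\ge2s-2$, $s\ge3$, arXiv:2204.00261.

[B+] B. Bu, C.-Y. Lee, Y.-H. Sheng, M.-T. Tsai, H. Yi and W.-H. Yu, Johnson optimality and uniqueness for distance ratio $1:\sqrt2$, arXiv:2610.40367.

[DGS] P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, *Geom. Dedicata* 6 (1977).

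[DHY] V. Djaljapayan, H. Huang and W.-H. Yu, The maximum size of $3$-distance binary codes, arXiv:2611.09675.

[El] R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, *Geom. Funct. Anal.* 23 (2013).

[GY] A. Glazyrin and W.-H. Yu, Upper bounds for $s$-distance sets and equiangular lines, *Adv. Math.* 330 (2018); arXiv:1611.09479.

[Ho] A. J. Hoffman, On spectrally bounded graphs, in *A Survey of Combinatorial Theory*, North-Holland, 1973.

[LY] F.-Y. Liu and W.-H. Yu, Semidefinite programming bounds for spherical three-distance sets, arXiv:2005.01324.

[Mu] O. R. Musin, Spherical two-distance sets, *J. Combin. Theory Ser. A* 116 (2009).

[MN] O. R. Musin and H. Nozaki, Bounds on three- and higher-distance sets, *European J. Combin.* 32 (2011).

[No] H. Nozaki, A generalization of Larman–Rogers–Seidel's theorem, *Discrete Math.* 311 (2011).

[VW] R. C. Vaughan and T. D. Wooley, Further improvements in Waring's problem, *Acta Math.* 174 (1995).
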